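\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\CC}{\mathcal C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_l}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

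\title{Cyclic shifts and induction on arbitrary $G$-stable pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~He computed Lusztig's induction functor for parabolic character sheaves on the $G$-stable pieces attached to minimal length elements. We describe this functor between any two pieces by an explicit finite filtration. We deduce that, in the Grothendieck group of character sheaves, He's formula holds for every piece. We also determine exactly when it holds as an isomorphism of functors, and on which series of character sheaves a natural comparison morphism is invertible.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Induction on $G$-stable pieces}
Let $G$ be a connected reductive group over an algebraically closed field, with Weyl group $W$ and set of simple roots $S$. Let $\delta$ be an automorphism of $G$ preserving a Borel pair. For $J\subset S$, the parabolic character sheaves of \cite{Lu1} live on a stack $\CY_J$, which is stratified by the $G$-stable pieces $\CY_{J,w}$, $w\in{}^JW\delta$. A sheaf on $\CY_{J,w}$ amounts to a conjugation-equivariant sheaf on the coset $L_Kw$, where $K=I(J,w)$ is the largest $w$-stable subset of $J$ and $L_K$ is the standard Levi subgroup.

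For $J\subset J'$ there is an induction functor $f^J_{J'}:\Sh(\CY_J)\to\Sh(\CY_{J'})$. Extending by zero from one piece, inducing, and restricting to another piece gives functors
\[f^{J,w}_{J',v}:\Sh(\CY_{J,w})\longrightarrow\Sh(\CY_{J',v}).\]
Each $w$ has a distinguished target. There are unique $w'\in{}^{J'}W\delta$ and $x\in W_{J'}\cap W^{K'}$, where $K'=I(J',w')$, such that $\bar w=x^{-1}wx$ lies in $W_{K'}w'$. Put $\bar K=x^{-1}K$. He \cite[Theorem 4.3]{He} proved that if $w$ has minimal length in its $W_{J'}$-conjugacy class,\footnote{The hypothesis is printed there for the $W_J$-class, where it is automatic. The proof needs it for the $W_{J'}$-class.} then
\[\tag{a} f^{J,w}_{J',w'}\cong\Ind_{\bar w,\bar K}^{w',K'}\circ\Ad(x)^{-1}.\]
Here $\Ind$ is twisted induction from $L_{\bar K}\bar w$ to $L_{K'}w'$. This formula is an input to \cite{LNY}. We treat all $w$ and all $v$.

\subsection{Arbitrary pairs of pieces}
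Theorem \ref{thm:filt} shows that every $f^{J,w}_{J',v}$, as a functor on all constructible complexes, has a finite filtration with subquotients
\[\tag{b} \Ind\circ\,\Gamma_\sigma\circ\Ad(z)\circ\Res,\]
up to explicit shifts. The index $\sigma$ is produced by a combinatorial algorithm and determines $z\in W_{J'}$. The functor $\Gamma_\sigma$ is a convolution, whose kernel comes from an explicit subvariety of an affine space of dimension $2\ell(z)$.

\subsection{Removing the minimal length hypothesis}
The main result is Theorem \ref{thm:main}. Its first part says that for \emph{every} $w$ and every character sheaf $A$ on $L_Kw$,
\[\tag{c} [f^{J,w}_{J',v}A]=\begin{cases}[\Ind_{\bar w,\bar K}^{w',K'}\Ad(x)^{-1}A]&\text{if }v=w',\\0&\text{otherwise}\end{cases}\]
in the Grothendieck group. This determines the map induced by $f^J_{J'}$ on the Grothendieck group of parabolic character sheaves. It sends each piece to a single piece.

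In the derived category, the obstruction is the non-negative integer $d=\frac12(\ell(w)-\ell(\bar w))$. We show that
\[\tag{d}\text{(a) holds if and only if }d=0.\]
For any $w$, we construct a morphism $\theta$ from $f^J_{J'}$, applied to extensions by zero from $\CY_{J,w}$, to the extension by zero of the right side of (a), shifted by $[-2d](-d)$. For a series $\fo$ of character sheaves, let $d_\fo\le d$ be defined like $d$, counting only the roots along which the monodromy of $\fo$ is trivial. Then
\[\tag{e}\text{$\theta$ is invertible on the series $\fo$ if and only if }d_\fo=0.\]

The examples in \S\ref{sec:ex} show that in general no shift repairs (a), and that (c) fails for arbitrary constructible sheaves. Statement (e) concerns a whole series; we do not decide whether $\theta$ can be invertible on a single character sheaf when $d_\fo>0$. We also do not treat loop groups.

\subsection{Related work}
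Combinatorial pieces and their length-preserving cyclic shifts are taken from \cite{He}; a version for braid monoids appears in \cite{DM}. The chain of conjugations in Proposition \ref{prop:chain} is the one in the proof of \cite[Theorem 3.2]{He}, which rests on B\'edard's algorithm \cite{Be}. For $J=\emptyset$, formula (c) follows from the reduction method of \cite[proof of Theorem 1.6]{DL} and the results of \cite{He07}. That method conjugates by one simple reflection at a time, so it does not preserve standard Levi subgroups.

The starting point for (b) is the decomposition behind Lusztig's Mackey type formula \cite[\S37]{Lu2}, which we refine by running B\'edard's algorithm on both sides. A related one-sided decomposition of Deligne--Lusztig varieties is studied in \cite{Du}. The torus action used for (c) is in the spirit of \cite[\S6]{DL}. The morphism $\theta$ and the ``if'' part of (e) are analogous to the transitivity results of \cite[\S6]{BDR}. Recent Mackey formulas in other settings are in \cite{BH,Co,Et}; we do not use them.

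\section{Pieces and functors}

\subsection{Combinatorial pieces}
Let $B=TU$ be the $\delta$-stable Borel subgroup, $U^-$ the opposite unipotent group, and $\Phi\supset\Phi^+\supset S$ the root system. For $J\subset S$, let $P_J=L_JU_J$ be the standard parabolic subgroup and $\Phi_J$ the root system of $L_J$. We work in $G\rtimes\langle\delta\rangle$ and $W\rtimes\langle\delta\rangle$, with $\ell(\delta)=0$. Thus $\delta$-conjugation becomes conjugation on $G\delta$ and $W\delta$. Representatives $\dot w$ are omitted when the choice is immaterial. Put
\[N(w)=\Phi^+\cap w\Phi^-,\qquad U(w)=U\cap{}^wU^-.\]
We write ${}^JW$, $W^K$ and ${}^JW^K$ for the sets of minimal coset and double coset representatives. Standard facts about these sets, and about intersections of parabolic subgroups, are in \cite[\S\S2.7--2.8]{Ca}.

A \emph{piece} is a pair $(w,K)$ with $w\in W\delta$, $K\subset S$ and $wK=K$. We write $(a,M)\subset(w,K)$ if $M\subset K$ and $a\in W_Kw$.

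\begin{proposition}[{\cite[Corollary 2.6]{He07}, \cite[Proposition 2.2]{He}}]\label{prop:W}
Every $W_J$-conjugacy class in $W\delta$ meets $W_{I(J,w)}w$ for exactly one $w\in{}^JW\delta$. An element of $W_J$ that conjugates one element of $W_{I(J,w)}w$ to another lies in $W_{I(J,w)}$.
\end{proposition}

\subsection{Sheaves}
Let $\Sh(-)$ be the bounded above derived category of constructible $\Ql$-sheaves \cite{LO}, with $l$ invertible in the ground field. Put $\tw n=[-2n](-n)$. For a bounded complex $A$, let $[A]$ be its class in the Grothendieck group of bounded complexes. A complex or functor is \emph{filtered by} a finite family if it is an iterated extension of the members of the family in some order.

A \emph{unipotent fibration of dimension $n$} is a smooth surjective morphism $\phi$ of relative dimension $n$ whose fibers are quotients of affine spaces by connected unipotent groups. In this case $\phi_!\phi^*\cong\tw n$. Moreover, $\phi^*$ is fully faithful, and its image consists of the complexes that are constant on the fibers.

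\subsection{Geometric pieces}
If $K,K_1\subset S$ and $xK_1=K$, let $\rho:P_KxP_{K_1}\to L_Kx$ be the projection $umu'\mapsto m$, where $u\in U_K$ and $u'\in U_{K_1}$. For a piece $(w,K)$ with $K\subset J$, consider the quotients by conjugation
\[\CC_{w,K}=\frac{L_Kw}{L_K}\ \xleftarrow{\ \rho\ }\ \CX_{w,K}=\frac{P_KwP_K}{P_K}\ \xrightarrow{\ \iota\ }\ \CX_J=\frac{G\delta}{P_J}.\]
Here $\rho$ is a unipotent fibration of dimension $\ell(w)$. Lusztig's stack is $\CY_J=\frac{U_J\backslash G\delta/U_J}{L_J}$. The map $\CX_J\to\CY_J$ is a unipotent fibration. It identifies $\Sh(\CY_J)$ with the complexes on $\CX_J$ that are constant along the cosets $gU_J$.

We use the following results of \cite{Lu1} and \cite{He07a}; see \cite[Propositions 2.3 and 2.4]{He}.

\begin{proposition}\label{prop:G}
For $w\in{}^JW\delta$ and $K=I(J,w)$, the map $\iota$ identifies $\CX_{w,K}$ with the inverse image of a locally closed substack $\CY_{J,w}\subset\CY_J$. These substacks stratify $\CY_J$. The map $\CY_{J,w}\to\CC_{w,K}$ induced by $\rho$ is an iterated gerbe for connected unipotent groups.
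\end{proposition}

We therefore identify $\Sh(\CY_{J,w})$ with $\Sh(\CC_{w,K})$. A complex on $\CX_J$ that is constant along $U_J$-cosets restricts on $\CX_{w,K}$ to a pullback under $\rho$. The same holds after taking the product with another stack.

\subsection{Induction functors}
For any piece $(w,K)$ with $K\subset J$, put
\[R^J_{w,K}=\iota_!\rho^*,\qquad {}^*\!R^J_{w,K}=\rho_!\iota^*.\]
Let $(a,M)\subset(w,K)$. Then $(a,M)$ is also a piece for the group $L_K$ with the automorphism $\Ad(\dot w)$, and there it has length $\ell(a)-\ell(w)$. The functors $R^K_{a,M}$ and ${}^*\!R^K_{a,M}$ for this group are denoted by
\[\Ind_{a,M}^{w,K}:\Sh(\CC_{a,M})\to\Sh(\CC_{w,K}),\qquad \Res_{a,M}^{w,K}:\Sh(\CC_{w,K})\to\Sh(\CC_{a,M}).\]
The first is the induction functor of \cite[\S4.3]{He}. Since $P_MaP_M$ is the inverse image of $P_MaP_M\cap L_Kw$ in $P_KwP_K$, base change gives
\begin{equation}\label{eq:trans}
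R^J_{w,K}\Ind_{a,M}^{w,K}\cong R^J_{a,M},\qquad \Res_{a,M}^{w,K}{}^*\!R^J_{w,K}\cong{}^*\!R^J_{a,M}.
\end{equation}
In particular, $\Ind$ and $\Res$ are transitive.

For $J\subset J'$, the functor $f^J_{J'}$ is pullback and direct image along
\[\CY_J\longleftarrow\frac{U_{J'}\backslash G\delta/U_{J'}}{L_{J'}\cap P_J}\longrightarrow\CY_{J'}.\]
By base change, it is the restriction of the direct image along $\CX_J\to\CX_{J'}$, which we also denote by $f^J_{J'}$. Let $i_{J,w}$ be the inclusion of $\CY_{J,w}$. For $w\in{}^JW\delta$, $K=I(J,w)$ and $v\in{}^{J'}W\delta$, Proposition \ref{prop:G} gives
\begin{equation}\label{eq:f}
f^J_{J'}(i_{J,w})_!=R^{J'}_{w,K},\qquad f^{J,w}_{J',v}\cong{}^*\!R^{J'}_{v,I(J',v)}R^{J'}_{w,K}\tw{-\ell(v)}.
\end{equation}

\subsection{Character sheaves}\label{sec:cs}
For a Kummer local system $\CL$ on $T$, let $\Phi_\CL$ be the set of roots $\alpha$ such that $(\alpha^\vee)^*\CL$ is trivial. We transport $\CL$ to $Ta$ by $t\mapsto\dot at$. It descends to $\CC_{a,\emptyset}$ exactly when $a\CL\cong\CL$.

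A \emph{series} for $(w,K)$ is a $w$-stable $W_K$-orbit $\fo$ of Kummer local systems. The \emph{character sheaves} in $\fo$ are the simple perverse constituents of the complexes
\begin{equation}\label{eq:gen}
\Ind_{a,\emptyset}^{w,K}\CL,\qquad \CL\in\fo,\quad a\in W_Kw,\quad a\CL\cong\CL.
\end{equation}
Let $\Ch_\fo(w,K)$ be the category of bounded complexes all of whose constituents are of this kind. Define $\Ch(w,K)$ in the same way, allowing all series. We recall two standard facts.

(i) \emph{The complexes \eqref{eq:gen} generate $\Ch_\fo(w,K)$ under shifts, cones and direct summands.} Indeed, the extensions by zero of the $\CL$ from the Bruhat cells of $L_Kw$ generate the same triangulated category as their intermediate extensions. The direct images of the latter are semisimple by the decomposition theorem.

(ii) \emph{A character sheaf is equivariant for the action $(t,l)\cdot m=t^nlml^{-1}$ of $Z(L_K)^\circ\times L_K$, for some $n\ge1$.} If $\CL^{\otimes n}$ is trivial, this holds for \eqref{eq:gen}. It passes to the constituents because the group is connected.

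\section{Cyclic shifts that lower the length}

\subsection{Combinatorial shifts}
For two pieces and $x\in W$, write $(w,K)\xrightarrow{x}(w_1,K_1)$ if
\[w=xy,\qquad \ell(w)=\ell(x)+\ell(y),\qquad w_1=yx,\qquad K_1=x^{-1}K.\]
The cyclic shifts of \cite{He} are those with $\ell(w_1)=\ell(w)$. To a shift we attach the set
\[E=\{\alpha\in N(x);\ y\alpha<0\}.\]
Then $N(w)=N(x)\sqcup xN(y)$ and $xN(w_1)=(xN(y)\setminus-wE)\sqcup w(N(x)\setminus E)$. For $\Psi\subset\Phi$, put $\ell_\Psi(w)=|N(w)\cap\Psi|$. If $\Psi=-\Psi=w\Psi$, we obtain
\begin{equation}\label{eq:length}
\ell_\Psi(w)-\ell_{x^{-1}\Psi}(w_1)=2|E\cap\Psi|.
\end{equation}
In particular, $\ell(w)-\ell(w_1)=2|E|$.

\begin{proposition}\label{prop:chain}
Let $(w,K)$ be a piece with $K\subset J$. There are unique $w'\in{}^JW\delta$ and $x\in W_J\cap W^{K'}$, where $K'=I(J,w')$, such that $x^{-1}wx\in W_{K'}w'$. Moreover $x^{-1}K\subset K'$, and there is a chain
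\[(w,K)\xrightarrow{x_1}\cdots\xrightarrow{x_r}(x^{-1}wx,x^{-1}K),\qquad x_i\in W_J,\quad x=x_1\cdots x_r.\]
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:W}. For the rest we use induction on $|J|$. Let $w^\flat$ be the minimal element of $W_JwW_J$ and put $J_1=J\cap w^\flat J$, so that $\Phi_J\cap w^\flat\Phi_J=\Phi_{J_1}$. If $J_1=J$, take $x=1$ and $w'=w^\flat$.

Otherwise write $w=x_1y$ with $x_1\in W_J\cap W^{J_1}$ and $y\in w^\flat W_J$. The lengths add. We have $K\subset\Phi_J\cap w\Phi_J=x_1\Phi_{J_1}$. Since $x_1\Phi_{J_1}^+\subset\Phi^+$, it follows that $x_1^{-1}K\subset J_1$. Hence $(w,K)\xrightarrow{x_1}(yx_1,x_1^{-1}K)$. Applying the induction hypothesis to this piece and $J_1$ gives $w'\in{}^{J_1}W\delta$, $K'=I(J_1,w')$ and $x'\in W_{J_1}\cap W^{K'}$.

As $W_{J_1}w^\flat\subset w^\flat W_J$, we have $w'\in w^\flat W_J$. For $\alpha\in J\setminus J_1$, the root $(w^\flat)^{-1}\alpha$ lies in $\Phi^+\setminus\Phi_J$, so $(w')^{-1}\alpha>0$. Thus $w'\in{}^JW\delta$. Also $I(J,w')\subset J\cap w'\Phi_J=J_1$, so $I(J,w')=K'$. Finally $x=x_1x'$ lies in $W^{K'}$.
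\end{proof}

\subsection{Geometric shifts}
When $E=\emptyset$, the next result is \cite[Proposition 3.1]{He}.

\begin{proposition}\label{prop:theta}
Let $(w,K)\xrightarrow{x}(w_1,K_1)$ with $K\subset J$ and $x\in W_J$. There is a closed substack $\CO\subset\CX_{w,K}$ of codimension $|E|$, and a unipotent fibration $\CO\to\CX_{w_1,K_1}$ of dimension $|E|$, compatible with the maps to $\CX_J$ and with $\Ad(x)^{-1}:\CC_{w,K}\cong\CC_{w_1,K_1}$. Restriction to $\CO$ therefore gives a morphism
\[\theta_x:R^J_{w,K}\longrightarrow R^J_{w_1,K_1}\Ad(x)^{-1}\tw{|E|},\]
which is an isomorphism if $E=\emptyset$.
\end{proposition}

\begin{proof}
Since the lengths add, $P_KwP_K\cong P_KxP_{K_1}\times^{P_{K_1}}P_{K_1}yP_K$. Exchanging the factors gives
\[\CX_{w,K}\cong\frac{Q}{P_{K_1}},\qquad Q=P_{K_1}yP_K\times^{P_K}P_KxP_{K_1},\]
where $(g_1,g_2)\in Q$ corresponds to $g_2g_1$. As $g_2\in P_J$, the map $\iota$ becomes $(g_1,g_2)\mapsto g_1g_2$. The map $\Ad(x)^{-1}\circ\rho$ becomes $(g_1,g_2)\mapsto\rho(g_1)\rho(g_2)$.

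Let $O\subset Q$ be the orbit of $(\dot y,\dot x)$ under left and right translation by $P_{K_1}$. Modulo right translation, $Q$ is a homogeneous bundle over $P_{K_1}yP_K/P_K$ with fiber $P_KxP_{K_1}/P_{K_1}\cong U(x)$. The fiber of $O$ is the orbit of the base point under $P_K\cap{}^{y^{-1}}P_{K_1}=(U_K\cap{}^{y^{-1}}U)L_K$. Now $L_K$ fixes the base point, and $U_K\cap{}^{y^{-1}}U$ is the product of its intersections with $U(x)$ and ${}^xU$. So for $u\in U(x)$,
\begin{equation}\label{eq:O}
(\dot y,u\dot x)\in O\iff u\in\prod_{\alpha\in N(x)\setminus E}U_\alpha .
\end{equation}
Thus $O$ is closed of codimension $|E|$.

Multiplication $O\to P_{K_1}w_1P_{K_1}$ is a map of homogeneous spaces. The stabilizers are $P_{K_1}\cap{}^yP_K\cap{}^{w_1}P_{K_1}$ and $P_{K_1}\cap{}^{w_1}P_{K_1}$. Each is a semidirect product of $L_{K_1}$ and a product of root subgroups. So the map is smooth, and its fibers are affine spaces of dimension $\ell(w)-|E|-\ell(w_1)=|E|$. On $O$ we have $\rho(g_1)\rho(g_2)=\rho(g_1g_2)$. Take $\CO=O/P_{K_1}$.
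\end{proof}

\section{Arbitrary pairs of pieces}

\subsection{Kernels}
A \emph{datum} $\sigma=(a,M;z;b,N)$ consists of pieces $(a,M)$ and $(b,N)$ and an element $z\in{}^NW^M$. Put
\[\CZ_\sigma=\frac{\{(g,h)\in P_MaP_M\times P_NzP_M;\ hgh^{-1}\in P_NbP_N\}}{P_M\times P_N},\]
where $(p,p')\cdot(g,h)=(pgp^{-1},p'hp^{-1})$. Fixing $h=\dot z$ gives
\[\CZ_\sigma=\frac{Z_\sigma}{{}^zP_M\cap P_N},\qquad Z_\sigma={}^z(P_MaP_M)\cap P_NbP_N.\]
Let $\CK_\sigma$ be the $!$-direct image of $\Ql$ under
\[\CZ_\sigma\longrightarrow\CC_{a,M}\times\CC_{b,N},\qquad (g,h)\longmapsto(\rho(g),\rho(hgh^{-1})).\]
It is the kernel of the functor $F_\sigma:\Sh(\CC_{a,M})\to\Sh(\CC_{b,N})$ given by pullback to $\CZ_\sigma$ followed by $!$-direct image. The construction is symmetric: $(g,h)\mapsto(hgh^{-1},h^{-1})$ identifies the stacks and kernels of $\sigma$ and of $(b,N;z^{-1};a,M)$.

\begin{lemma}\label{lem:step}
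Let $\sigma=(a,M;z;b,N)$ and $N_0=N\cap zM$. For $b_1\in W_Nb\cap{}^{N_0}W\delta$, put $N_1=I(N_0,b_1)$ and $\sigma_1=(a,M;z;b_1,N_1)$. Then $\CK_\sigma$ is filtered by the complexes
\[(\id\boxtimes\Ind_{b_1,N_1}^{b,N})(\CK_{\sigma_1})\tw{\ell(b)-\ell(b_1)}.\]
\end{lemma}

\begin{proof}
Since $z\in{}^NW^M$, we have $P_{N_0}=U_N(P_N\cap{}^zP_M)$, and the unipotent radical of $P_{N_0}\cap L_N$ is $V=L_N\cap{}^zU_M$. Hence $P_NzP_M=P_N\times^{P_{N_0}}U_NzP_M$, and $\CZ_\sigma=\tilde Z/(P_M\times P_{N_0})$ with
\[\tilde Z=\{(g,h)\in P_MaP_M\times U_NzP_M;\ hgh^{-1}\in P_NbP_N\}.\]
So the map defining $\CK_\sigma$ factors through
\[\gamma:\CZ_\sigma\longrightarrow\CC_{a,M}\times\CX',\qquad \CX'=\frac{L_Nb}{P_{N_0}\cap L_N}.\]
Here $\CX'$ is the stack $\CX_{N_0}$ of the group $L_N$. By Proposition \ref{prop:G}, it has strata $\CX'_{b_1,N_1}$ indexed by the $b_1$ in the statement. The inverse image of $\CC_{a,M}\times\CX'_{b_1,N_1}$ under $\gamma$ is
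\[\{(g,h)\in\tilde Z;\ hgh^{-1}\in P_{N_1}b_1P_{N_1}\}/(P_M\times P_{N_1}).\]
This is $\CZ_{\sigma_1}$, because $U_N\subset P_{N_1}\subset P_{N_0}$ implies $P_{N_1}zP_M=U_NzP_M$.

We claim that $\gamma_!\Ql$ is constant along $V$-cosets in the second factor. Up to some $\tw n$, its pullback to $L_Ma\times L_Nb$ is the direct image of the constant sheaf on $\tilde Z$. The map
\[U_N\times P_M\times Z_\sigma\longrightarrow\tilde Z,\qquad(u,p,\zeta)\longmapsto(p^{-1}\dot z^{-1}\zeta\dot zp,\ u\dot zp)\]
is a torsor for the connected unipotent group $U_N\cap{}^zP_M$. So, up to a further $\tw n$, we may take the direct image under
\[(u,p,\zeta)\longmapsto\bigl(\rho(p^{-1}\dot z^{-1}\zeta\dot zp),\ \rho(\zeta)\bigr).\]
Since $V\subset L_N\cap{}^zU_M$, right translation of $\zeta$ by $V$ preserves $Z_\sigma$, fixes the first coordinate and translates the second. This proves the claim.

By Proposition \ref{prop:G}, the restriction of $\gamma_!\Ql$ to $\CC_{a,M}\times\CX'_{b_1,N_1}$ is therefore $(\id\times\rho)^*\CK'$ for some $\CK'$. Applying $(\id\times\rho)_!$ gives $\CK'\tw{\ell(b_1)-\ell(b)}\cong\CK_{\sigma_1}$. The lemma follows by taking the direct image to $\CC_{a,M}\times\CC_{b,N}$.
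\end{proof}

\subsection{Terminal data}\label{sec:term}
Call $\sigma$ \emph{terminal} if $zM=N$. In this case put $c=zaz^{-1}$, $L=L_N$ and $V_z=U^-\cap{}^zU$. Then $(c,N)$ is a piece. The group $V_z$ is the intersection of ${}^zU_M$ with the unipotent radical opposite to $U_N$, so it is normalized by $L$. Define
\[D_\sigma=\{(u_1,m,u_2)\in V_z\times Lc\times V_z;\ u_1mu_2\in P_NbP_N\},\]
with maps $\mu:D_\sigma\to Lc$ and $\nu:D_\sigma\to Lb$ given by $m$ and $\rho(u_1mu_2)$. Both maps are equivariant for $L\times L$, which acts on $D_\sigma$ by
\begin{equation}\label{eq:act}
(l_1,l_2)\cdot(u_1,m,u_2)=(l_1u_1l_1^{-1},\ l_1ml_2^{-1},\ l_2u_2l_2^{-1}).
\end{equation}
Dividing by the diagonal $L$, we obtain
\[\Gamma_\sigma=\nu_!\mu^*:\Sh(\CC_{c,N})\longrightarrow\Sh(\CC_{b,N}).\]
The first factor of $L\times L$ gives $D_\sigma\cong Lc\times\mu^{-1}(\dot c)$. So $\Gamma_\sigma$ is convolution with the direct image of $\Ql$ under $\dot c^{-1}\nu:\mu^{-1}(\dot c)\to Lc^{-1}b$.

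\begin{lemma}\label{lem:term}
If $\sigma$ is terminal, then $F_\sigma\cong\Gamma_\sigma\Ad(z)\tw{\ell(a)-\ell(z)}$.
\end{lemma}

\begin{proof}
Put $U'={}^zU_M\cap U_N$ and $n=\dim U_M$. Then ${}^zP_M\cap P_N=LU'$, ${}^zU_M=U'V_z=V_zU'$ and $\dim U'=n-\ell(z)$. Consider
\[\frac{D_\sigma}{L}\longleftarrow\frac{U'\times D_\sigma\times U'}{L}\longrightarrow\frac{Z_\sigma}{L}\longrightarrow\CZ_\sigma,\]
where the middle map multiplies the five coordinates. These maps are unipotent fibrations of dimensions $2(n-\ell(z))$, $n-\ell(a)$ and $n-\ell(z)$. They commute with the maps to $\CC_{c,N}\cong\CC_{a,M}$ and to $\CC_{b,N}$. Comparing dimensions gives the result.
\end{proof}

\subsection{The filtration}
We define the \emph{successors} of a non-terminal datum $(a,M;z;b,N)$.
\begin{itemize}
\item If $N\not\subset zM$, they are the data $\sigma_1$ of Lemma \ref{lem:step}.
\item If $N\subsetneq zM$, put $M_0=z^{-1}N$. They are the data $(a_1,I(M_0,a_1);z;b,N)$ with $a_1\in W_Ma\cap{}^{M_0}W\delta$.
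\end{itemize}
Passing to a successor lowers $|M|+|N|$. Distinct successors give disjoint subsets of $W_Ma\times W_Nb$, so they have no common descendant.

Let $(w,K)$ and $(v,K')$ be pieces with $K,K'\subset J'$. Let $\Sigma$ be the finite set of terminal data reached, in zero or more steps, from the data $(w,K;z;v,K')$ with $z\in W_{J'}\cap{}^{K'}W^K$.

\begin{theorem}\label{thm:filt}
The functor ${}^*\!R^{J'}_{v,K'}R^{J'}_{w,K}\tw{-\ell(v)}$ is filtered by the functors
\[\Ind_{b,N}^{v,K'}\circ\,\Gamma_\sigma\circ\Ad(z)\circ\Res_{a,M}^{w,K}\tw{\ell(w)-\ell(b)-\ell(z)},\]
where $\sigma=(a,M;z;b,N)$ runs over $\Sigma$. In particular, this gives a filtration of $f^{J,w}_{J',v}$ for all $J\subset J'$, $w\in{}^JW\delta$ and $v\in{}^{J'}W\delta$, on taking $K=I(J,w)$ and $K'=I(J',v)$.
\end{theorem}

\begin{proof}
The double cosets $P_{K'}zP_K\subset P_{J'}$ stratify $\CX_{w,K}\times_{\CX_{J'}}\CX_{v,K'}$ by the stacks $\CZ_{(w,K;z;v,K')}$. By base change, ${}^*\!R^{J'}_{v,K'}R^{J'}_{w,K}$ is filtered by the corresponding functors $F_{(w,K;z;v,K')}$.

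Let $\sigma$ be non-terminal. By Lemma \ref{lem:step}, its symmetric version and the projection formula, $F_\sigma$ is filtered by the functors
\[\Ind\circ F_{\sigma_1}\tw{\ell(b)-\ell(b_1)}\qquad\text{or}\qquad F_{\sigma_1}\circ\Res\tw{\ell(a)-\ell(a_1)},\]
in the first and second case respectively, where $\sigma_1$ runs over the successors of $\sigma$. We iterate and use the transitivity of $\Ind$ and $\Res$. A terminal datum is reached with total shift $\tw{\ell(w)-\ell(a)+\ell(v)-\ell(b)}$. Lemma \ref{lem:term} now gives the first assertion, and \eqref{eq:f} gives the second.
\end{proof}

\section{The induction formula}

\subsection{The Grothendieck group}

\begin{lemma}\label{lem:res}
The functor $\Res_{a,M}^{w,K}$ sends $\Ch(w,K)$ to $\Ch(a,M)$.
\end{lemma}

\begin{proof}
By \S\ref{sec:cs} (i), it suffices to consider the complexes \eqref{eq:gen}. Theorem \ref{thm:filt}, applied to $L_K$, filters their restrictions by shifts of complexes $\Ind_{b,\emptyset}^{a,M}\Gamma_\sigma(z\CL)$. The maps $\mu$ and $\nu$ commute with right translation by $T$. So the cohomology sheaves of $\Gamma_\sigma(z\CL)$ are direct sums of copies of $z\CL$.
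\end{proof}

\begin{lemma}\label{lem:K0}
Let $\sigma$ be terminal, $c=zaz^{-1}$ and $A\in\Ch(c,N)$. Then $[\Gamma_\sigma A]=[A]$ if $c=b$, and $[\Gamma_\sigma A]=0$ otherwise.
\end{lemma}

\begin{proof}
We may assume that $A$ is a character sheaf. Let $D^0\subset D_\sigma$ be the closed subset $u_1=u_2=1$. If it is nonempty, then $c\in W_Nb$, and so $c=b$ because both elements preserve $N$. If $c=b$, then $D^0=Lb$ contributes $A$ to $\Gamma_\sigma A$. It remains to show that the contribution of $D'=D_\sigma\setminus D^0$ has class zero.

Take $n$ as in \S\ref{sec:cs} (ii). No root of $V_z$ lies in $\Phi_N$. So there is a cocharacter $\lambda$ of $Z(L)^\circ$, divisible by $n$, such that neither $\lambda$ nor $b\lambda$ is orthogonal to a root of $V_z$. Let $\Gm$ act through $(b\lambda,\lambda):\Gm\to L\times L$ and \eqref{eq:act}. This action commutes with that of $L$, and it has finite stabilizers on $D'$. It is trivial on $Lb$. On $Lc$ it is left translation by $b\lambda-c\lambda$, for which $A$ is equivariant.

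Let $\pi:D'/L\to D'/(L\times\Gm)$ be the quotient map, a $\Gm$-torsor. On $D'/L$ we can write $\nu=\bar\nu\pi$ and $\mu^*A=\pi^*\bar A$. The contribution of $D'$ is $\bar\nu_!\pi_!\pi^*\bar A$, which is filtered by $\bar\nu_!\bar A[-1]$ and $\bar\nu_!\bar A\tw1$. The complex $\bar\nu_!\bar A$ is bounded because the stabilizers of $\Gm$ are finite. The two classes cancel, since the ground field is algebraically closed.
\end{proof}

\subsection{Positive complexes}
We now study the cone of $\theta_x$. For $b\in W\delta$ and a Kummer local system $\CM$, let $\Delta_b^\CM$ be the extension by zero of $\rho^*\CM$ from $BbB$ to the variety $G\delta$. Let $\alpha\in S$ and $s=s_\alpha$. For a complex $F$ on $G\delta$, define $F*s$ and $s*F$ by pulling back to $G\delta\times U_\alpha$ and taking the $!$-direct image under $(g,u)\mapsto g\dot su$ and $(g,u)\mapsto u\dot sg$ respectively.

We use the usual rank one computation (compare \cite{MS}). If $b\alpha>0$, then $BbB\times U_\alpha\cong BbsB$ and $\Delta_b^\CM*s=\Delta_{bs}^{s\CM}$. If $b\alpha<0$, write $g\in BbB$ as an element of $B\dot bu_\alpha(r)(U\cap{}^sU)$. The closed part $r=0$ of $BbB\times U_\alpha$ is an $\mathbb A^1$-bundle over $BbsB$. The open part is identified with $BbB\times\Gm$ by $(g\dot su,r)$, and there $\rho(g\dot su)$ differs from $\rho(g)$ by $\alpha^\vee(r)$ times a constant. The two parts contribute
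\begin{equation}\label{eq:rank1}
\Delta_{bs}^{s\CM}\tw1\qquad\text{and}\qquad\Delta_b^\CM\otimes R\Gamma_c(\Gm,(\alpha^\vee)^*\CM^{-1}).
\end{equation}
The second term vanishes unless $\alpha\in\Phi_\CM$. The computation of $s*\Delta_b^\CM$ is symmetric.

Call a complex on $G\delta$ \emph{positive} if it is filtered by a nonempty family of complexes $\Delta_b^\CM\otimes R\Gamma_c(\Gm^k)\tw n$ with $k\ge0$ and $n\in\mathbb Z$. A complex on $\CX_\emptyset$ is positive if its pullback to $G\delta$ is. By the computation above, $F*s$ and $s*F$ are positive whenever $F$ is.

\begin{lemma}\label{lem:pos}
A complex on $\CX_J$ that is filtered by a nonempty family of complexes $f^\emptyset_JF$, with $F$ positive, is nonzero.
\end{lemma}

\begin{proof}
Call a bounded complex of vector spaces \emph{good} if it is zero or its highest nonzero cohomology has even degree. Let $V_1\to V\to V_2$ be a distinguished triangle with $V_1$ and $V_2$ good and not both zero. Let $n$ be the highest degree in which one of them has cohomology. If $H^n(V_2)\neq0$, then $H^n(V)$ surjects onto it. Otherwise $H^{n-1}(V_2)=0$ too, and $H^n(V_1)$ embeds in $H^n(V)$. So $V$ is good and nonzero.

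Fix $(b,\CM)$ and put $\tau(F)=R\Gamma_c(G\delta,F\otimes\Delta_b^{\CM^{-1}})$. Then $\tau(\Delta_{b'}^{\CM'})$ is $R\Gamma_c(BbB)$ if $(b',\CM')=(b,\CM)$, and is zero otherwise. So for positive $F$ the complex $\tau(F)$ is good, and it is nonzero for some choice of $(b,\CM)$.

The pullback of $f^\emptyset_JF$ to $G\delta$ is filtered by the direct images of $\Ql\boxtimes F$ under
\[U(z)\times G\delta\longrightarrow G\delta,\qquad(u,g)\longmapsto u\dot zg\dot z^{-1}u^{-1},\]
for $z\in W_J$. The sheaf $\Delta_b^{\CM^{-1}}$ is invariant under left and right translation by $U$. So if $z=s_1\cdots s_k$ is a reduced expression, the value of $\tau$ on the term indexed by $z$ is
\[\tau(s_1*\cdots*s_k*F*s_k*\cdots*s_1)\tw{-k}.\]
This is good, and for $z=1$ it is $\tau(F)$. Thus $\tau$ of the given complex is filtered by good complexes, and we can choose $(b,\CM)$ so that one of them is nonzero. The first paragraph finishes the proof.
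\end{proof}

\begin{lemma}\label{lem:cone}
In the setting of Proposition \ref{prop:theta}, let $A=\Ind_{a,\emptyset}^{w,K}\CL$ be as in \eqref{eq:gen}. Then $(a,\emptyset)\xrightarrow{x}(x^{-1}ax,\emptyset)$, with the same set $E$. The cone of $\theta_x(A)$ is $f^\emptyset_JF[1]$, where $F=0$ if $E\cap\Phi_\CL=\emptyset$, and $F$ is positive otherwise.
\end{lemma}

\begin{proof}
Write $a=w_Kw$ with $w_K\in W_K$. Then $a=xy'$ with $y'=(x^{-1}w_Kx)y\in W_{K_1}y$, and the lengths add. Since $yN(x)$ does not meet $\Phi_{K_1}$, replacing $y$ by $y'$ does not change $E$.

Let $O_a\subset Q_a=By'B\times^BBxB$ be the varieties of Proposition \ref{prop:theta} for this shift. Every point of $Q_a$ is a $B\times B$-translate of some $(\dot y',u\dot x)$ with $u\in U(x)$. So \eqref{eq:O} shows that $O_a$ is the inverse image of $O$ under $Q_a\to Q$. By the base change used in \eqref{eq:trans}, the cone is $f^\emptyset_JF[1]$, where $F$ is the direct image under multiplication of the pullback of $\CL$ to $Q_a\setminus O_a$.

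Choose a reduced expression $x=s_1\cdots s_k$ with $s_i=s_{\alpha_i}$, and put $\beta_i=s_1\cdots s_{i-1}\alpha_i$. Then $Q_a\cong By'B\times\prod_iU_{\alpha_i}$, the multiplication map is $g\dot s_1u_1\cdots\dot s_ku_k$, and the local system is the pullback of $\Delta_{y'}^\CL$. Let $Q_i\subset Q_a$ be defined by
\[g\dot s_1u_1\cdots\dot s_ju_j\in By's_1\cdots s_jB\qquad\text{for all }j\le i.\]
By the rank one computation, $Q_i$ is closed and irreducible. It has codimension one in $Q_{i-1}$ if $\beta_i\in E$, and equals $Q_{i-1}$ otherwise. So $Q_k$ has codimension $|E|$. It contains $O_a$, and hence equals $O_a$.

For $\beta_i\in E$, the contribution of $Q_{i-1}\setminus Q_i$ to $F$ is, by \eqref{eq:rank1} and up to some $\tw n$,
\[\bigl(\Delta_{y's_1\cdots s_{i-1}}^{s_{i-1}\cdots s_1\CL}*s_{i+1}*\cdots*s_k\bigr)\otimes R\Gamma_c(\Gm,(\beta_i^\vee)^*\CL^{-1}).\]
This is positive if $\beta_i\in\Phi_\CL$, and zero otherwise.
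\end{proof}

\subsection{The main theorem}
Let $J\subset J'\subset S$, let $w\in{}^JW\delta$ be arbitrary, and put $K=I(J,w)$. Apply Proposition \ref{prop:chain} to $(w,K)$ and $J'$ to obtain $w'$, $K'$, $x$ and a chain of shifts. Put
\[\bar w=x^{-1}wx,\qquad\bar K=x^{-1}K,\qquad d=\tfrac12(\ell(w)-\ell(\bar w)).\]
By \eqref{eq:trans}, \eqref{eq:f} and \eqref{eq:length}, the morphisms $\theta_{x_i}$ compose to
\[\theta:f^J_{J'}(i_{J,w})_!\longrightarrow(i_{J',w'})_!\Ind_{\bar w,\bar K}^{w',K'}\Ad(x)^{-1}\tw d.\]
For a series $\fo$ and $\CL\in\fo$, put
\[d_\fo=\tfrac12\bigl(\ell_{\Phi_\CL}(w)-\ell_{x^{-1}\Phi_\CL}(\bar w)\bigr).\]
This does not depend on $\CL$, because $N(w)$ and $xN(\bar w)$ are $W_K$-stable.

\begin{theorem}\label{thm:main}
Keep the notation above.

(1) Let $A\in\Ch(w,K)$ and $v\in{}^{J'}W\delta$. Then $[f^{J,w}_{J',v}A]=0$ if $v\ne w'$, and
\[[f^{J,w}_{J',w'}A]=[\Ind_{\bar w,\bar K}^{w',K'}\Ad(x)^{-1}A].\]

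(2) The number $d_\fo$ is an integer with $0\le d_\fo\le d$. The morphism $\theta$ is an isomorphism on $\Ch_\fo(w,K)$ if and only if $d_\fo=0$.

(3) The following conditions are equivalent:
\begin{itemize}
\item $d=0$;
\item $\theta$ is an isomorphism on all of $\Sh(\CC_{w,K})$;
\item $f^{J,w}_{J',w'}\cong\Ind_{\bar w,\bar K}^{w',K'}\Ad(x)^{-1}$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm:filt} and Lemmas \ref{lem:res} and \ref{lem:K0},
\[[f^{J,w}_{J',v}A]=\sum[\Ind_{b,N}^{v,I(J',v)}\Ad(z)\Res_{a,M}^{w,K}A],\]
where the sum is over the data $(a,M;z;b,N)\in\Sigma$ with $zaz^{-1}=b$. Consider such a datum. We have $a\in W_Kw$, so $x^{-1}ax\in W_{\bar K}\bar w\subset W_{K'}w'$. The element $zx\in W_{J'}$ conjugates $x^{-1}ax$ to $b\in W_{I(J',v)}v$. By Proposition \ref{prop:W}, $v=w'$ and $zx\in W_{K'}$. Both $z$ and $x^{-1}$ lie in ${}^{K'}W$, so $z=x^{-1}$.

Now $(w,K;x^{-1};w',K')$ is one of the initial data. If $\bar K=K'$, it is terminal and $\bar w=w'$. Otherwise its successors are $(w,K;x^{-1};b_1,I(\bar K,b_1))$ with $b_1\in W_{K'}w'\cap{}^{\bar K}W\delta$. A descendant of such a successor has $b\in W_{\bar K}b_1$ and $x^{-1}ax\in W_{\bar K}\bar w$. So $b=x^{-1}ax$ forces $b_1=\bar w$, and this successor is terminal. In both cases the sum for $v=w'$ has the single term $(w,K;x^{-1};\bar w,\bar K)$, as required.

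(2) By \S\ref{sec:cs} (i), it suffices to test $\theta$ on the complexes $A=\Ind_{a,\emptyset}^{w,K}\CL$ of \eqref{eq:gen}. Write $a=w_Kw$. Then $N(a)=N(w_K)\sqcup N(w)$ and $xN(x^{-1}ax)=N(w_K)\sqcup xN(\bar w)$. Hence
\[2d_\fo=\ell_{\Phi_\CL}(a)-\ell_{x^{-1}\Phi_\CL}(x^{-1}ax).\]
Let $E_i$ be the set attached to the $i$-th shift of the chain, and put $\CL_i=(x_1\cdots x_{i-1})^{-1}\CL$. Since $a$ preserves $\Phi_\CL$, formula \eqref{eq:length} and the first assertion of Lemma \ref{lem:cone} give
\[d_\fo=\sum_i|E_i\cap\Phi_{\CL_i}|,\qquad d=\sum_i|E_i|.\]
The isomorphism $\Ad(x_1\cdots x_{i-1})^{-1}$ respects the standard Borel subgroups of the Levi subgroups. So it carries $A$ to a complex of the form \eqref{eq:gen}, with local system $\CL_i$. By Lemma \ref{lem:cone}, the cone of $\theta(A)$, shifted by $[-1]$, is filtered by complexes $f^\emptyset_{J'}F_i$. Here $F_i=0$ if $E_i\cap\Phi_{\CL_i}=\emptyset$, and $F_i$ is positive otherwise. By Lemma \ref{lem:pos}, the cone vanishes if and only if $d_\fo=0$.

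(3) If $d=0$, then all the $E_i$ are empty and $\theta$ is an isomorphism. Restricting to $\CY_{J',w'}$ gives the third condition. If $\theta$ is an isomorphism, then $d=0$ by (2) for the trivial local system.

Finally, assume the third condition. Apply both functors to the constant sheaf, pull back to $\CX_{w',K'}$ and take cohomology with compact support. This gives $R\Gamma_c(\CX)\cong R\Gamma_c(\CX_{\bar w,\bar K})$, where $\CX\subset\CX_{w,K}$ is the inverse image of $\CX_{w',K'}\subset\CX_{J'}$. Comparing the top degrees gives $\dim\CX=\dim\CX_{\bar w,\bar K}$. On the other hand, iterating Proposition \ref{prop:theta} produces a closed substack of $\CX$ that is smooth of relative dimension $d$ over $\CX_{\bar w,\bar K}$. Hence $d=0$.
\end{proof}

If $w$ has minimal length in its $W_{J'}$-conjugacy class, then $d=0$, and (3) gives \cite[Theorem 4.3]{He}.

\subsection{Examples}\label{sec:ex}
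In both examples $\delta=1$ and $J=\emptyset$. We abbreviate $s_is_j\cdots$ to $s_{ij\cdots}$.

\begin{example}
Let $G=GL_3$, $J'=\{\alpha_1\}$ and $w=s_{121}$. Then $x=s_1$, $w'=\bar w=s_2$ and $d=1$. The series are the local systems $\CL_1\boxtimes\CL_2\boxtimes\CL_1$, and $d_\fo=0$ exactly when $\CL_1\not\cong\CL_2$. So (2) gives isomorphisms outside the range of (3).

Now take $v=s_{21}$. Only $z=s_1$ contributes to Theorem \ref{thm:filt}, and $D_\sigma$ is given by $u_1=1$, $u_2\ne1$. Thus $\Gamma_\sigma$ is convolution with a coset of $\alpha_1^\vee(\Gm)$. Let $A$ be the constant sheaf on one $T$-conjugacy class in $Tw$. Then $\Ad(z)A$ is the constant sheaf on a coset of $\alpha_2^\vee(\Gm)$, and $f^{\emptyset,w}_{J',v}A$ is the constant sheaf on a coset of $T\cap SL_3$. Its class is nonzero. So (1) does not extend to all constructible sheaves.
\end{example}

\begin{example}
Let $G=GL_4$, $J'=\{\alpha_2,\alpha_3\}$ and $w=s_{23212}$. Then $w'=s_{123}$ and $K'=\emptyset$. Write $\approx$ for length-preserving cyclic shifts by $s_2$ and $s_3$. Deligne--Lusztig reduction at $s_2$ replaces $w$ by $s_{321}\approx w'$, with fiber $\mathbb A^1$, and $s_{3212}\approx s_{3213}$, with fiber $\Gm$. Reduction at $s_3$ replaces $s_{3213}$ by $s_{213}\approx w'$, with fiber $\Gm$, and $s_{21}\approx s_{12}$, which belongs to another piece.

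So each stalk of $f^{\emptyset,w}_{J',w'}\Ql$ is the compactly supported cohomology of a surface made of a closed $\mathbb A^1$ and an open $\Gm^2$. It is nonzero in degrees $3$ and $4$. The right side of (a) sends $\Ql$ to $\Ql$, so (a) fails even up to a shift.
\end{example}

\end{document}
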